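\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Remark}[equation]{Remark}
\setlist{nosep}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\Div}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Local and long-time backward pseudolocality]{Local and Long-Time Backward Pseudolocality of \texorpdfstring{$G_2$}{G2}-Laplacian Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
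We prove a backward pseudolocality theorem for the $G_2$-Laplacian flow whose hypotheses are all local and whose constants are universal.
Suppose the torsion is at most $\lambda$ on a ball of radius $r$ at each time, and the final ball has curvature at most $r^{-2}$ and volume at least $\alpha r^7$.
Then the curvature is controlled backward for a time comparable to $(\lambda^2+\lambda r^{-1}\log\frac2\alpha)^{-1}$.
This strengthens a theorem of He and Yan.
When the final volume ratios are almost Euclidean, no curvature hypothesis is needed.
We also show that the torsion hypothesis cannot be removed: the analogue of Bamler's theorem for Ricci flow is false on the $7$-torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Laplacian flow $\partial_t\varphi=\Delta_\varphi\varphi$ of closed $G_2$-structures was introduced by Bryant \cite{Bry}, and its basic analytic theory is due to Lotay--Wei \cite{LW}.
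The induced metric evolves by Ricci flow up to a term quadratic in the torsion $T$, and its scalar curvature is $-|T|^2$.
Flows with bounded torsion should therefore resemble Ricci flows with bounded scalar curvature.
On compact manifolds this is borne out by Chen's noncollapsing theorem \cite{Chen} and by the forward and backward pseudolocality theorems of He--Yan \cite{HYa,HYb}.
Here we examine which hypotheses the backward theorem needs.

\subsection{Backward pseudolocality}
A backward pseudolocality theorem turns a curvature bound on a ball at one time into a bound at earlier times.
It is the counterpart of Perelman's forward estimate \cite[\S10]{Per}.
For Ricci flow with bounded scalar curvature, Chen--Wang \cite{CW} proved such a result under a curvature energy bound, and Bamler--Zhang \cite[Theorem 1.5]{BZ} under an initial entropy bound.
Two later theorems go further in different directions.
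Bamler \cite[Theorem 2.47]{Bam} removed the scalar curvature bound on compact manifolds, provided the final ball is noncollapsed.
Li--Qu--Song--Wu \cite[Theorem 1.5]{LQSW} removed noncollapsing for complete flows with globally bounded scalar curvature.

For the Laplacian flow, the only such theorem we know is \cite[Theorem 1.1]{HYb}.
It says that for $\Lambda>0$ and $\alpha\in(0,1)$ there is an inexplicit $\epsilon(\Lambda,\alpha)>0$ such that, if $M$ is compact and
\begin{equation}\label{eq:HY-hyp}
	\sup_{M\times[t_0-r^2,t_0]}|T|^2\leq\Lambda r^{-2},\qquad
	|B(x_0,t_0,r)|\geq\alpha r^7,\qquad
	\sup_{B(x_0,t_0,r)}|\Rm|(\cdot,t_0)\leq(\alpha r)^{-2},
\end{equation}
then
\begin{equation}\label{eq:HY-concl}
	|\Rm|\leq(\epsilon r)^{-2}\quad\text{on }B(x_0,t_0,(1-\alpha)r)\times[t_0-(\epsilon r)^2,t_0].
\end{equation}
Its proof uses the pointed Nash entropy, and with it both compactness and the global torsion bound.

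In view of Bamler's theorem, one would most like to delete the first condition in \eqref{eq:HY-hyp}.
We show that this is impossible.
We also show that the condition is only needed locally, and that the volume ratio enters only through its logarithm.

\subsection{Structure of the paper}
The results are stated in \S\ref{sec:results} and the method is outlined in \S\ref{sec:ideas}.
Section \ref{sec:static} proves a volume comparison on a single time-slice.
Section \ref{sec:proof} deduces the curvature estimates from it, and Section \ref{sec:example} constructs the counterexample.
Appendix \ref{sec:prelim} lists the known results that we use.

\subsection{Statement of main results}\label{sec:results}
Throughout, $M$ need not be compact and the metrics need not be complete.

\begin{Theorem}[Backward pseudolocality]\label{thm:main}
	There are universal constants $c,C>0$ with the following property.

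	Let $(M^7,\varphi(t),g(t))_{t\in[t_1,t_0]}$ be a Laplacian flow, and let $x_0\in M$, $r,\lambda>0$ and $\alpha\in(0,1]$.
	Assume that
	\begin{enumerate}
		\item for every $t\in[t_1,t_0]$, we have $B(x_0,t,r)\Subset M$ and $|T|(\cdot,t)\leq\lambda$ on this ball;
		\item $|\Rm|(\cdot,t_0)\leq r^{-2}$ on $B(x_0,t_0,r)$, and $|B(x_0,t_0,r)|\geq\alpha r^7$;
		\item $\big(\lambda^2+\frac{\lambda}{r}\log\frac{2}{\alpha}\big)(t_0-t_1)\leq c$.
	\end{enumerate}
	Then on $B(x_0,t_0,\frac r2)\times(t_1,t_0]$,
	\begin{equation*}
		|\Rm|\leq C\Big(\frac1{r^2}+\frac1{t-t_1}\Big),\qquad
		|\Ric|\leq C\lambda\Big(\frac1r+\frac1{\sqrt{t-t_1}}\Big).
	\end{equation*}
\end{Theorem}

When $\lambda r$ is small, the admissible time is of order $r/\lambda$, which is much longer than the parabolic scale $r^2$.
The theorem contains that of He--Yan, with an explicit dependence on $\Lambda$.

\begin{Corollary}\label{cor:HY}
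	On any Laplacian flow with complete time-slices, \eqref{eq:HY-hyp} implies \eqref{eq:HY-concl} with $\epsilon=c(\alpha)(1+\Lambda)^{-1/2}$.
\end{Corollary}

If the final ball has almost Euclidean volume ratios, the curvature hypothesis can be dropped as well.
For compact Ricci flows, \cite[Corollary 1.6]{BZ} is a related statement with an isoperimetric hypothesis.

\begin{Theorem}[Backward pseudolocality from volume]\label{thm:volume}
	There is a universal $\epsilon>0$ with the following property.

	Let $(M^7,\varphi(t),g(t))_{t\in[t_0-r^2,t_0]}$ be a Laplacian flow such that, for every $t$, we have $B(x_0,t,r)\Subset M$ and $|T|(\cdot,t)\leq r^{-1}$ on this ball.
	If
	\begin{equation*}
		|B(x_0,t_0,\rho)|\geq(1-\epsilon)\omega_7\rho^7\qquad\text{for all }\rho\in[\epsilon r,r],
	\end{equation*}
	then $|\Rm|\leq(\epsilon r)^{-2}$ on $B(x_0,t_0,\epsilon r)\times[t_0-(\epsilon r)^2,t_0]$.
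\end{Theorem}

Without a torsion bound these statements fail, even if the whole final time-slice is almost flat.

\begin{Theorem}[Necessity of the torsion bound]\label{thm:example}
	There is a universal $C$ such that, for each $\Lambda\geq C$, some Laplacian flow on the $7$-torus, defined for $t\in[-1,0]$, has the following properties.
	\begin{enumerate}
		\item $|T|^2\leq\Lambda$ everywhere.
		\item $|\Rm|(x,0)\leq\Lambda^{-1}$ and $|B(x,0,\rho)|\geq(1-\Lambda^{-1})\omega_7\rho^7$ for all $x$ and all $\rho\leq1$.
		\item $|\Rm|(x_0,t)\geq C^{-1}\Lambda^{1/3}$ for some $x_0$ and some $t\geq-C\Lambda^{-1/3}\log\Lambda$.
	\end{enumerate}
\end{Theorem}

Hence Bamler's theorem is false for the Laplacian flow.
More precisely, for large $\Lambda$ the best constant in \eqref{eq:HY-concl} satisfies
\begin{equation*}
	c(\alpha)\Lambda^{-1/2}\leq\epsilon(\Lambda,\alpha)\leq C\Lambda^{-1/6}(\log\Lambda)^{1/2}.
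\end{equation*}

Two questions are left open.
We do not determine the optimal exponent of $\Lambda$.
We also do not know whether the factor $\log\frac2\alpha$ in Theorem \ref{thm:main} can be removed, except when the hypotheses hold on all of a compact manifold (Remark \ref{rem:global}).
The Ricci flow argument of \cite{LQSW} relies on the bound of \cite[Lemma 3.1]{BZ} for the time derivative of heat solutions, and we know no substitute for that bound here.

\subsection{Main ideas}\label{sec:ideas}
We use volume in place of entropy.
The Ricci tensor of a closed $G_2$-structure has the form
\begin{equation}\label{eq:div}
	R_{ij}=\nabla_kA^k{}_{ij}+Q_{ij},\qquad |A|\leq C|T|,\quad |Q|\leq C|T|^2.
\end{equation}
So in an integrated Bochner formula, one integration by parts trades the Ricci term for the torsion.
This gives a substitute for the Bishop--Gromov inequality on each time-slice.
A change of conformal factor preserves the shape of \eqref{eq:div}, which lets us localize.
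By Anderson's gap lemma, curvature is then bounded as long as the volume ratios at one fixed scale stay almost Euclidean.

To carry these volume ratios backward, we evolve a distance function forward by the slow heat equation $\partial_t\chi=\lambda\Delta\chi$.
By \eqref{eq:div} again, this weak diffusion is enough to keep $\chi$ almost $1$-Lipschitz for a time of order $1/\lambda$.
The resulting estimate is needed only at the scale of the injectivity radius.
Larger scales are handled in exponential charts, and summing over them produces the logarithm.

For Theorem \ref{thm:example} we reduce the flow to the fast diffusion equation $\partial_tu=3\Delta u^{1/3}$ in three dimensions.
The exponent $\frac13$ is critical, so a concentrated mass can survive for an arbitrarily long time.
Once it has dispersed, the flow becomes flat at a uniform exponential rate.

\subsection{Notation and convention}
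\begin{itemize}
	\item (Constants). The letters $c,C$ denote positive universal constants that may change between lines. We write $n=7$, and $\omega_7$ is the volume of the Euclidean unit ball.
	\item (Balls). $B(x,t,r)$ is a ball of $g(t)$ and $|B(x,t,r)|$ is its $g(t)$-volume. The notation $B\Subset M$ means that $B$ has compact closure. $\BB(\rho)$ is the ball of radius $\rho$ about $0$ in $(\R^7,g_E)$.
	\item (Distance). We abbreviate $d_t:=d_{g(t)}(x_0,\cdot)$.
	\item (Heat operator). $\square:=\partial_t-\Delta$.
	\item (Schematic products). $S*S'$ is a contraction of $S\otimes S'$ with bounded coefficients, possibly involving $\varphi$.
\end{itemize}

\section{An estimate on Gaussian volume}\label{sec:static}
There is no flow in this section.
We fix a closed $G_2$-structure on $M$ and a point $y$ such that
\begin{equation}\label{eq:static-hyp}
	B(y,1)\Subset M,\qquad |T|\leq1\text{ on }B(y,1).
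\end{equation}
Write $d:=d(y,\cdot)$, $B_\rho:=B(y,\rho)$ and $G_t:=e^{-d^2/4t}$.

\begin{Proposition}\label{prop:monotone}
	There are universal constants $r_*\in(0,\frac14)$ and $t_*\in(0,r_*^2)$ such that the following hold, where $\beta:=\frac1{144}$ and
	\begin{equation*}
		\Theta(t):=(4\pi t)^{-n/2}\int_{B_{r_*}}G_t\,dV.
	\end{equation*}
	\begin{enumerate}
		\item $|B_\rho|\leq C|B_{\rho/2}|$ for $\rho\leq r_*$.
		\item $\Theta(\tau)\geq(1-Ct^\beta)\Theta(t)$ for $t\leq t_*$ and $0<\tau\leq t^{1+\beta}$.
	\end{enumerate}
\end{Proposition}

Heat semigroup estimates without a pointwise Ricci bound were studied by Carron \cite{Car} under a Kato condition, and by Sturm \cite{Stu} for lower bounds given by a scalar distribution.
The error in \eqref{eq:div} is tensorial, so we argue directly.
The first step passes to a closed manifold, by a variant of Hochard's conformal completion \cite{Hoc}.

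\begin{Lemma}\label{lem:closure}
	There is a closed Riemannian manifold $(N^7,\hat g)$ that contains $B_{1/4}$ isometrically and satisfies $\Ric(\hat g)=\Div\hat A+\hat Q$ with $|\hat A|+|\hat Q|\leq C$.
\end{Lemma}
\begin{proof}
	Double a compact smooth domain containing $\overline{B_{7/8}}$, and extend $g|_{B_{7/8}}$ to a metric $g'$ on the resulting closed manifold $N$.
	Cutting off $A$, we can write $\Ric(g')=\Div A'+Q'$ on $N$, with $A'=A$ and $Q'=Q$ on $B_{3/4}$.
	Choose a smooth $\phi:N\to[\varepsilon,1]$ with $|\nabla\phi|\leq4$, equal to $1$ on $B_{1/4}$ and to $\varepsilon$ outside $B_{3/4}$.
	For $\hat g:=\phi^{-2}g'$ and $\omega:=d\log\phi$,
	\begin{equation*}
		\Ric(\hat g)=\Ric(g')+5(\nabla\omega+\omega\otimes\omega)+(\Div\omega-5|\omega|^2)g'.
	\end{equation*}
	The two Levi-Civita connections differ by a term linear in $\omega$.
	Hence $\Ric(\hat g)=\Div_{\hat g}\hat A+\hat Q$, where $\hat A-A'$ is linear in $\omega$ and $\hat Q=Q'+\omega*A'+\omega*\omega$.
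	We have $|\omega|_{\hat g}\leq4$, $|A'|_{\hat g}=\phi|A'|_{g'}$ and $|Q'|_{\hat g}=\phi^2|Q'|_{g'}$.
	These are universally bounded on $B_{3/4}$, and also outside $B_{3/4}$ once $\varepsilon$ is small.
\end{proof}

Until Proposition \ref{prop:monotone} is proved we work on $N$, with heat semigroup $P_t$ and heat kernel $K_t$.
The constant $t_*$ will be decreased several times.
Part (2) of the next lemma is the Bakry--Ledoux inequality \cite{BL} with an error term.

\begin{Lemma}\label{lem:BL}
	Let $x\in N$ and $t\leq t_*$.
	\begin{enumerate}
		\item For $K:=K_t(x,\cdot)$,
		\begin{equation*}
			\int\frac{|\nabla K|^2}{K}\leq\frac n{2t}(1+C\sqrt t),\qquad
			\int d(x,\cdot)^2K\leq2nt(1+C\sqrt t).
		\end{equation*}
		\item For $f\in C^\infty(N)$,
		\begin{equation*}
			|\nabla P_tf|^2+\frac{2t}{n}(\Delta P_tf)^2\leq P_t|\nabla f|^2+C\sqrt t\,\|\nabla f\|_\infty^2.
		\end{equation*}
		In particular, $P_t$ at most doubles Lipschitz constants.
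	\end{enumerate}
\end{Lemma}
\begin{proof}
	(1) Write $K=e^{-f}$, $F:=\int|\nabla f|^2K$ and $S:=\int|\nabla^2f|^2K$.
	By the Bochner formula, $F'=-2S-2\int\Ric(\nabla f,\nabla f)K$.
	Integration by parts gives
	\begin{equation*}
		\int|\nabla f|^4K=\int\Div(|\nabla f|^2\nabla f)K\leq C\int|\nabla f|^2|\nabla^2f|K,
	\end{equation*}
	so $\int|\nabla f|^4K\leq CS$.
	Therefore Lemma \ref{lem:closure} yields
	\begin{equation*}
		\Big|\int\Ric(\nabla f,\nabla f)K\Big|\leq C\int\big(|\nabla^2f||\nabla f|+|\nabla f|^3+|\nabla f|^2\big)K\leq C\sqrt{SF}+CF.
	\end{equation*}
	Also $F=\int(\Delta f)K\leq\sqrt{nS}$.
	It follows that $F'\leq-\frac2nF^2(1-CF^{-1/2})$ whenever $F$ exceeds a universal constant.
	For $C'$ large and $t_*$ small, $\frac n{2t}(1+C'\sqrt t)$ is a strict supersolution of this inequality on $(0,t_*]$, and it blows up at $0$.
	Comparing $F$ with its time translates gives the first bound.
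	The second moment $m(t):=\int d(x,\cdot)^2K$ satisfies $m(0)=0$ and $m'\leq2\sqrt{mF}$, which gives the second.

	(2) Put $f_s:=P_sf$, $L:=\sup_{s\leq t}\|\nabla f_s\|_\infty$ and $S:=\int_0^tP_{t-s}|\nabla^2f_s|^2(x)\,ds$.
	By the Bochner and Duhamel formulas,
	\begin{equation*}
		|\nabla f_t|^2(x)+2S=P_t|\nabla f|^2(x)-2\int_0^t\!\!\int\Ric(\nabla f_s,\nabla f_s)K_{t-s}(x,\cdot)\,dV\,ds.
	\end{equation*}
	Integrate by parts in the last term and use $\int|\nabla K_{t-s}|\leq C(t-s)^{-1/2}$, which follows from (1).
	We obtain
	\begin{equation}\label{eq:duhamel}
		|\nabla f_t|^2(x)+2S\leq P_t|\nabla f|^2(x)+CL\sqrt{tS}+CL^2\sqrt t.
	\end{equation}
	Thus $|\nabla f_t|^2(x)+S\leq\|\nabla f\|_\infty^2+CL^2\sqrt t$.
	This holds at all points and all earlier times, so $L^2$ and $S$ are at most $2\|\nabla f\|_\infty^2$ when $t_*$ is small.
	Substitute these bounds into \eqref{eq:duhamel}.
	Finally, $P_{t-s}|\nabla^2f_s|^2\geq\frac1n(P_{t-s}\Delta f_s)^2=\frac1n(\Delta f_t)^2$, so $S\geq\frac tn(\Delta f_t)^2(x)$.
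\end{proof}

We now interpolate along a path in space and time, as in \cite{BGL,Kuw}.

\begin{Lemma}\label{lem:harnack}
	If $0<\tau\leq t\leq t_*$ and $0<\kappa<1$, then
	\begin{equation*}
		P_t\max\{G_\tau,\kappa\}\geq e^{-\mathcal E}\Big(\frac{\tau}{t+\tau}\Big)^{n/2}G_t,\qquad
		\mathcal E:=Ct^{3/2}\tau^{-1}\kappa^{-2}.
	\end{equation*}
\end{Lemma}
\begin{proof}
	Let $f_s:=-\log P_s\max\{G_\tau,\kappa\}$.
	Then $\partial_sf_s=\Delta f_s-|\nabla f_s|^2$, and $\|\nabla f_s\|_\infty\leq2\tau^{-1/2}\kappa^{-1}$ by Lemma \ref{lem:BL}(2).
	Let $\gamma:[0,t]\to N$ be a minimizing geodesic from $y$ to $x$, and set
	\begin{equation*}
		h(s):=\frac{(t-s)(\tau+s)}{t+\tau},\qquad \Psi(s):=(P_{h(s)}f_s)(\gamma(s)).
	\end{equation*}
	By Lemma \ref{lem:BL}(2) and completing two squares,
	\begin{equation*}
		\Psi'=(1+h')\Delta P_hf_s-P_h|\nabla f_s|^2+\langle\nabla P_hf_s,\gamma'\rangle
		\leq\frac{n(1+h')^2}{8h}+\frac{d(x)^2}{4t^2}+\frac{C\sqrt t}{\tau\kappa^2}.
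	\end{equation*}
	Since $1+h'=\frac{2(t-s)}{t+\tau}$, we have
	\begin{equation*}
		\int_0^t\frac{n(1+h')^2}{8h}\,ds=\frac n2\log\frac{t+\tau}{\tau}-\frac n2\cdot\frac t{t+\tau}.
	\end{equation*}
	Moreover $f_0\leq d^2/4\tau$ and $h(0)=\frac{t\tau}{t+\tau}$, so Lemma \ref{lem:BL}(1) gives $\Psi(0)\leq\frac n2\cdot\frac t{t+\tau}+C\sqrt\tau$.
	Adding these bounds, we find $f_t(x)=\Psi(t)\leq\frac{d(x)^2}{4t}+\frac n2\log\frac{t+\tau}{\tau}+\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monotone}]
	Take $\tau=qt$ and $\kappa=q^{n/2+2}$ with $q\in(0,1)$, so that $\mathcal E=C\sqrt t\,q^{-12}$.
	Subtract $\kappa$ from both sides of Lemma \ref{lem:harnack}.
	The left side remains nonnegative and $P_t$ preserves integrals, so
	\begin{equation}\label{eq:key}
		\int_N(G_\tau-\kappa)_+\geq q^{n/2}\int_N\big(e^{-\mathcal E}(1+q)^{-n/2}G_t-q^2\big)_+.
	\end{equation}
	If $q$ is below a universal constant, the integrand on the left is supported in $B_{\sqrt t/2}$.

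	(1) Fix such a small $q$.
	For all sufficiently small $t$, the integrand on the right of \eqref{eq:key} is at least $\frac14$ on $B_{\sqrt t}$.
	Hence $|B_{\sqrt t/2}|\geq\frac14q^{n/2}|B_{\sqrt t}|$.
	This proves (1) and determines $r_*$.
	Summing over dyadic annuli, we also get
	\begin{equation}\label{eq:tail}
		\int_{B_{r_*}}\sqrt{G_t}\leq C|B_{\sqrt t}|\leq C\int_{B_{r_*}}G_t\qquad\text{for }t\leq r_*^2.
	\end{equation}

	(2) Let $q\in[t^{3\beta},t^\beta]$, so that $\mathcal E\leq Ct^{1/4}$.
	For $0\leq z\leq G_t$ we have $(z-q^2)_+\geq z-q\sqrt{G_t}$.
	Thus \eqref{eq:key} and \eqref{eq:tail} give
	\begin{equation*}
		\Theta(\tau)\geq(1-Ct^\beta)\Theta(t)\qquad\text{for }\tau\in[t^{1+3\beta},t^{1+\beta}].
	\end{equation*}
	Any $\tau\leq t^{1+\beta}$ is reached from $t$ by finitely many such steps through the values $t^{(1+\beta)^j}$, because $(1+\beta)^2\leq1+3\beta$.
	The total error is at most $C\sum_{j\geq0}t^{\beta(1+\beta)^j}\leq Ct^\beta$.
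\end{proof}

We will use the proposition in the following form.

\begin{Corollary}\label{cor:static}
	Under \eqref{eq:static-hyp} we have $|B_{r_*}|\leq C$.
	Moreover, for each $\eta\in(0,\frac1{10})$ there are $L,\tau_0>0$ and $0<2a<b\leq r_*/4$, depending only on $\eta$, with the following property.
	If $|B_\rho|\geq(1-2\eta)\omega_7\rho^7$ for all $\rho\in[2a,b]$, then
	\begin{equation*}
		(4\pi\tau)^{-7/2}\int_{B_{L\sqrt\tau}}G_\tau\geq1-5\eta\qquad\text{for all }\tau\leq\tau_0.
	\end{equation*}
\end{Corollary}
\begin{proof}
	Since $\Theta(\tau)\to1$ as $\tau\to0$, we have $\Theta(t)\leq2$ for a universal $t>0$.
	Together with doubling, this bounds $|B_{r_*}|$.

	Let $d\mathfrak m:=\frac12\omega_7(4\pi)^{-7/2}\rho^8e^{-\rho^2/4}d\rho$, a probability measure on $(0,\infty)$.
	By the layer-cake formula,
	\begin{equation}\label{eq:layer}
		\Theta(t)\geq\int_0^{r_*/\sqrt t}\frac{|B_{\rho\sqrt t}|}{\omega_7(\rho\sqrt t)^7}\,d\mathfrak m(\rho).
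	\end{equation}
	By \eqref{eq:tail}, the region outside $B_{L\sqrt\tau}$ contributes at most a fraction $Ce^{-L^2/8}$ of $\Theta(\tau)$.
	Choose $L$ so that this fraction is at most $\eta$ and $\mathfrak m([L^{-1},L])\geq1-\eta$.
	Then choose $t\leq t_*$ with $Ct^\beta\leq\eta$ and $4L\sqrt t\leq r_*$.
	Set $2a:=\sqrt t/L$, $b:=L\sqrt t$ and $\tau_0:=t^{1+\beta}$.
	The claim follows from \eqref{eq:layer} and Proposition \ref{prop:monotone}(2).
\end{proof}

\section{Proof of backward pseudolocality}\label{sec:proof}
Fix $\eta\in(0,\frac1{10})$ such that $5\eta$ is at most the constant in Theorem \ref{thm:anderson}.
Take $a,b,L,\tau_0$ from Corollary \ref{cor:static}, and put
\begin{equation*}
	\sigma:=\eta a/100,\qquad \delta:=\sigma/8.
\end{equation*}
All of these constants are universal.
For a Laplacian flow on $M\times[s,0]$ and a number $\lambda\in(0,1]$, consider the conditions
\begin{gather}
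	B(x_0,t,2)\Subset M\quad\text{and}\quad|T|(\cdot,t)\leq\lambda\text{ on }B(x_0,t,2),\qquad\text{for all }t\in[s,0];\tag{H}\\
	|B(x_0,t,\rho)|\geq(1-\eta)\omega_7\rho^7\qquad\text{for all }\rho\in[a,b].\tag{V$_t$}
\end{gather}
Under (H), the set $\{(x,t):d_t(x)\leq1\}$ is compact, $d_t(x)$ is Lipschitz on it, and $|B(x_0,t,\rho)|$ is continuous in $(t,\rho)$ for $\rho\leq1$.
Indeed, the metrics at nearby times are uniformly close on compact sets.

We first show that (V$_t$) controls the curvature.
The point-picking is Perelman's.
The bound on $\partial_tg$ has antecedents in \cite[Lemma 6.1]{BZ} and \cite[\S5]{Chen}.

\begin{Lemma}\label{lem:regularity}
	Assume \textup{(H)}, and assume \textup{(V$_t$)} for all $t\in[s,0]$.
	Then for $t\in(s,0]$, on $B(x_0,t,\sigma)$,
	\begin{equation}\label{eq:regularity}
		|\Rm|\leq C\big(1+(t-s)^{-1}\big),\qquad|\partial_tg|\leq C\lambda\big(1+(t-s)^{-1/2}\big).
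	\end{equation}
	If also $\lambda|s|$ is below a universal constant, then $\frac12g(0)\leq g(t)\leq2g(0)$ on $B(x_0,0,\sigma/2)$ for all $t\in[s,0]$.
	In particular this set stays inside $B(x_0,t,\sigma)$.
\end{Lemma}
\begin{proof}
	Let $w:=\min\{\sqrt{t-s},\,3\sigma-d_t\}$.
	Suppose that $w^2|\Rm|\leq\Gamma$ on the compact set $\{w\geq0\}$, where $\Gamma$ is at least a large universal constant.
	Fix $(y,t)$ with $w_0:=w(y,t)>0$, and put $\ell:=w_0/\sqrt\Gamma$.
	We claim that
	\begin{equation}\label{eq:nbhd}
		w\geq w_0/2,\quad\text{and hence}\quad|\Rm|\leq4\ell^{-2},\qquad\text{on }B(y,t,w_0/8)\times[t-\ell^2,t].
	\end{equation}
	For $t'\in[t-\ell^2,t]$ we have $w\geq w_0/2$ on $\{d_{t'}\leq3\sigma-w_0/2\}$, and this set contains $B(x_0,t',\ell)$.
	A point $z\in B(y,t,w_0/8)$ satisfies $d_t(z)\leq3\sigma-\frac78w_0$.
	As long as $d_{t'}(z)\leq3\sigma-\frac34w_0$, the same set contains $B(z,t',\ell)$.
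	Lemma \ref{lem:distance}(2) then gives $d_{t'}(z)\leq d_t(z)+C\ell<3\sigma-\frac34w_0$.
	By continuity this holds for all $t'\in[t-\ell^2,t]$, which proves \eqref{eq:nbhd}.

	Next we show that $\max w^2|\Rm|$ is universally bounded.
	If not, there are flows for which this maximum $\Gamma_i$ tends to infinity.
	Let it be attained at $(y_i,t_i)$, and rescale by $\ell_i^{-2}=|\Rm|(y_i,t_i)\to\infty$.
	By \eqref{eq:nbhd} and Theorem \ref{thm:shi}, the rescaled time-$t_i$ metrics have uniformly bounded curvature and curvature derivatives on balls whose radii tend to infinity.
	Since $d_{t_i}(y_i)\leq3\sigma$, condition (V$_{t_i}$) gives
	\begin{equation*}
		|B(y_i,t_i,\rho)|\geq|B(x_0,t_i,\rho-3\sigma)|\geq(1-2\eta)\omega_7\rho^7\qquad\text{for }\rho\in[2a,b].
	\end{equation*}
	So Corollary \ref{cor:static} applies at $y_i$.
	In particular the rescaled metrics are noncollapsed at $y_i$.
	By Theorem \ref{thm:cgt}, a subsequence converges smoothly to a complete pointed manifold with $|\Rm|(y_\infty)=1$.
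	The rescaled torsion tends to zero, so the limit is Ricci-flat by \eqref{eq:div}.
	By Corollary \ref{cor:static}, it satisfies
	\begin{equation*}
		(4\pi\tau)^{-7/2}\int e^{-d(y_\infty,\cdot)^2/4\tau}\geq1-5\eta\qquad\text{for all }\tau>0.
	\end{equation*}
	As $\tau\to\infty$, the left side tends to the asymptotic volume ratio, by the layer-cake formula and Bishop--Gromov.
	Theorem \ref{thm:anderson} shows that the limit is flat, a contradiction.

	We may therefore take $\Gamma$ universal, which proves the first bound in \eqref{eq:regularity}.
	On the set in \eqref{eq:nbhd}, the identities of Appendix \ref{sec:prelim} give $|\square T|\leq C\ell^{-2}|T|$.
	Pull back by the exponential map of $g(t)$ at $y$.
	By Theorem \ref{thm:shi}, the metric coefficients are controlled in every $C^k$ on a parabolic cylinder of size $c\ell$.
	The interior gradient estimate for linear parabolic systems yields $|\nabla T|(y,t)\leq C\lambda/\ell$.
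	Since $|\partial_tg|\leq C(|\nabla T|+|T|^2)$, the second bound follows.

	The time integral of the second bound is at most $C(\lambda|s|+\sqrt{\lambda|s|})$.
	The last assertion follows by continuity, because $g(t)\leq2g(0)$ on $B(x_0,0,\sigma/2)$ forces this ball to lie in $B(x_0,t,\sigma)$.
\end{proof}

The next proposition carries (V$_t$) backward for a time of order $1/\lambda$.

\begin{Proposition}\label{prop:transfer}
	There is a universal $\epsilon_1>0$ with the following property.
	Assume \textup{(H)} and $\lambda|s|\leq\epsilon_1$.
	Assume also that there is an embedding $\Phi:\BB(1)\to M$ with $\Phi(0)=x_0$ and $e^{-\delta}g_E\leq\Phi^*g(0)\leq e^\delta g_E$.
	Then \textup{(V$_t$)} holds for all $t\in[s,0]$, and so does the conclusion of Lemma \ref{lem:regularity}.
\end{Proposition}
\begin{proof}
	The chart $\Phi$ shows that (V$_0$) holds with $\eta/2$ in place of $\eta$.
	By continuity, it suffices to assume (V$_t$) on $[s,0]$ and to prove (V$_s$) with $\eta/2$ in place of $\eta$.
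	We may then use Lemma \ref{lem:regularity}.
	We also have $|B(x_0,t,3b)|\leq C$ by Corollary \ref{cor:static}.

	\emph{Step 1: a test function.}
	Let $\Omega\subset M$ be a compact smooth domain whose interior contains $\overline{B(x_0,t,4b)}$ for every $t\in[s,0]$.
	Choose a partition of $[s,0]$ and start from $\chi(\cdot,s):=(b-d_s)_+$.
	On each subinterval, solve
	\begin{equation*}
		\partial_t\chi=\lambda\Delta\chi\text{ in }\Omega,\qquad\chi=0\text{ on }\partial\Omega.
	\end{equation*}
	At the end of each subinterval, replace $\chi$ by $\min\{\chi,(2b-d_t)_+\}$.
	Then $0\leq\chi\leq b$, and each step starts from Lipschitz data supported in $\{d_t\leq2b\}$.
	By off-diagonal estimates for the heat equation, a fine enough partition (depending on the flow) ensures that
	\begin{equation*}
		\chi<\delta\quad\text{and}\quad|\nabla\chi|<1\qquad\text{on }\Omega\setminus B(x_0,t,3b).
	\end{equation*}
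	Thus the integrands below are supported where $|T|\leq\lambda$, and no boundary terms occur.

	\emph{Step 2: the gradient.}
	Put $p:=|\nabla\chi|$, $J:=\int(p-1)_+^2\,dV_t$ and $Y:=2(1-p^{-1})_+\nabla\chi$.
	The replacements do not increase $J$, since $(2b-d_t)_+$ is $1$-Lipschitz.
	On each subinterval, $J$ is continuous up to the initial time, because $\chi$ is continuous in $W^{1,2}$.
	With $\mathcal S:=\langle\nabla Y,\nabla^2\chi\rangle$, the Bochner formula and \eqref{eq:evolution} give
	\begin{equation*}
		J'\leq-\lambda\int\mathcal S+(1-\lambda)\int\Ric(Y,\nabla\chi)+C\lambda^2\int_{\{p>1\}}p^2.
	\end{equation*}
	On $\{p>1\}$ we have $\nabla_kY=H(\nabla_k\nabla\chi)$, where $H$ is symmetric with eigenvalues $2$ and $2(1-p^{-1})$.
	Hence $|\nabla Y|^2\leq2\mathcal S$ and $|Y|^2|\nabla^2\chi|^2\leq2p^2\mathcal S$.
	By \eqref{eq:div} and an integration by parts,
	\begin{equation*}
		\Big|\int\Ric(Y,\nabla\chi)\Big|\leq C\int_{\{p>1\}}\big(\lambda p\sqrt{\mathcal S}+\lambda^2p^2\big).
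	\end{equation*}
	It follows that $J'\leq C\lambda\int_{\{p>1\}}p^2\leq C\lambda(J+1)$.
	Since $J(s)=0$, we conclude that
	\begin{equation}\label{eq:J}
		J\leq C\epsilon_1,\qquad\int_{B(x_0,t,3b)}p^2\leq C\qquad\text{for all }t\in[s,0].
	\end{equation}

	\emph{Step 3: two integrals.}
	Fix $\rho\in[a,b]$.
	Let $\zeta$ be a smooth nondecreasing function with $|\zeta''|\leq C$, equal to $0$ on $(-\infty,b-\rho+\delta]$ and to $1$ on $[b-\rho+2\delta,\infty)$.
	By \eqref{eq:J},
	\begin{equation*}
		\frac d{dt}\int\zeta(\chi)\,dV_t=-\lambda\int\zeta''(\chi)p^2+\frac23\int|T|^2\zeta(\chi)\leq C\lambda.
	\end{equation*}
	The replacements do not increase this integral, so
	\begin{equation}\label{eq:mass}
		\int\zeta(\chi(\cdot,0))\,dV_0\leq|B(x_0,s,\rho)|+C\epsilon_1.
	\end{equation}
	Next let $\xi\geq0$ be supported in $\Phi(\BB(\delta))$, with $\int\xi\,dV_0=1$ and $\xi+|\nabla\xi|_{g(0)}\leq C$.
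	By Lemma \ref{lem:regularity}, we have $|\nabla\xi|_{g(t)}\leq C$, and $d_t\leq2\delta$ on the support of $\xi$.
	So the replacements do not change $\chi$ there.
	By \eqref{eq:J}, $\frac d{dt}\int\chi\xi\,dV_t\geq-C\lambda$.
	At time $s$ this integral is at least $(b-2\delta)e^{-\lambda^2|s|}$.
	For small $\epsilon_1$ we obtain
	\begin{equation}\label{eq:height}
		\int\chi(\cdot,0)\,\xi\,dV_0\geq b-3\delta.
	\end{equation}

	\emph{Step 4: conclusion.}
	We work at time $0$ in the chart $\Phi$.
	For almost all $x\in\BB(b)$ and $x'\in\BB(\delta)$, integration along the segment from $x'$ to $x$ gives
	\begin{equation*}
		\chi(x)\geq\chi(x')-|x|-2\delta-2\int_{[x',x]}(p-1)_+.
	\end{equation*}
	Average this in $x'$ against $\xi\,dV_0$, and let $\mathcal R(x)$ be the average of $2\int_{[x',x]}(p-1)_+$.
	By \eqref{eq:height}, $\chi(x)\geq b-|x|-5\delta-\mathcal R(x)$.
	The Euclidean segment inequality and \eqref{eq:J} give
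	\begin{equation*}
		\int_{\BB(b)}\mathcal R\leq C\int_{\BB(b)}(p-1)_+\leq C\sqrt{\epsilon_1}.
	\end{equation*}
	Now $\zeta(\chi)=1$ wherever $|x|\leq\rho-8\delta$ and $\mathcal R\leq\delta$.
	So \eqref{eq:mass} yields, for small $\epsilon_1$,
	\begin{equation*}
		|B(x_0,s,\rho)|\geq e^{-7\delta/2}\omega_7(\rho-\sigma)^7-C\sqrt{\epsilon_1}\geq(1-\tfrac\eta2)\omega_7\rho^7.\qedhere
	\end{equation*}
\end{proof}

To prove the main theorem we control the metric on a region that shrinks linearly as time decreases.
A moving barrier of this kind also appears in \cite{LQSW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Normalize so that $t_0=0$ and $r=1$.
	By Jacobi field estimates, volume comparison and Theorem \ref{thm:cgt}, there is a universal $\rho_0\in(0,\frac1{16})$ with the following property.
	Whenever $d_0(x)\leq\frac34$, the exponential map $\exp_x$ of $g(0)$ satisfies
	\begin{equation*}
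		e^{-\delta/2}g_E\leq\exp_x^*g(0)\leq e^{\delta/2}g_E\quad\text{on }\BB(\rho_0),
	\end{equation*}
	and it is injective on $\BB(\rho_0\alpha)$.
	Set
	\begin{equation*}
		\iota:=\min\{\rho_0\alpha,\lambda^{-1}\},\qquad\theta:=8|t_1|,\qquad u(x,t):=\tfrac34-d_0(x)+t/\theta,
	\end{equation*}
	and let $\mathcal D:=\{(x,t):t\in[t_1,0],\ u\geq0\}$.
	Let $s\in[t_1,0)$ be the least time such that
	\begin{equation}\label{eq:bootstrap}
		e^{-\delta/2}g(0)\leq g(t)\leq e^{\delta/2}g(0)\qquad\text{on }\mathcal D_s:=\mathcal D\cap\{t\geq s\}.
	\end{equation}
	For $(x,t)\in\mathcal D_s$, measuring the $g(0)$-geodesic from $x_0$ to $x$ gives $d_t(x)\leq\frac78$.
	So $B(x,t,\frac18)\Subset M$, and $|T|\leq\lambda$ on this ball.

	\emph{Step 1: away from the boundary of $\mathcal D$.}
	Let $(x,t)\in\mathcal D_s$ with $t>s$ and $u=u(x,t)>0$.
	Put
	\begin{equation*}
		\ell:=\tfrac14\rho_0\min\{u,\sqrt{\theta u},\sqrt{t-s}\}.
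	\end{equation*}
	Then $B(x,0,3\ell)\times[t-\ell^2,t]\subset\mathcal D_s$ and $\lambda\ell\leq\lambda\sqrt{|t_1|}\leq1$.
	Pull the flow back to $\BB(3\ell)$ by $\exp_x$.
	On $[t-\ell^2,t]$ the pulled-back metrics lie between $e^{-\delta}g_E$ and $e^\delta g_E$.
	After rescaling $\ell$ to $1$, they therefore satisfy (H), and they satisfy the volume condition at all times.
	Lemma \ref{lem:regularity} gives
	\begin{equation}\label{eq:interior}
		|\Rm|(x,t)\leq C\ell^{-2},\qquad|\partial_tg|(x,t)\leq C\lambda\ell^{-1}.
	\end{equation}

	\emph{Step 2: near the boundary.}
	Let $(x,t)\in\mathcal D_s$, and set $t':=\min\{0,t+\theta\iota\}$.
	Either $t'=0$ or $u(x,t')\geq\iota$.
	In both cases $\exp_x$ embeds $\BB(\iota)$, with $e^{-\delta}g_E\leq\exp_x^*g(t')\leq e^\delta g_E$.
	Moreover $\lambda\iota\leq1$, and $\lambda(t'-t)/\iota\leq\lambda\theta\leq\epsilon_1$ if $c$ is small.
	We apply Proposition \ref{prop:transfer} at scale $\iota$, with center $x$, on the interval $[t,t']$.
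	It gives
	\begin{equation*}
		\int_t^{t'}|\partial_tg|(x,\cdot)\leq C\lambda\Big(\frac{t'-t}{\iota}+\sqrt{t'-t}\Big)\leq C\lambda(\theta+\sqrt\theta).
	\end{equation*}

	\emph{Step 3: improving \eqref{eq:bootstrap}.}
	If $t'<0$, then $u(x,\cdot)\geq\iota$ on $[t',0]$, and $\partial_tu=1/\theta$.
	So \eqref{eq:interior} gives
	\begin{equation*}
		\int_{t'}^0|\partial_tg|(x,\cdot)\leq C\lambda\theta\int_\iota^1\Big(\frac1u+\frac1{\sqrt{\theta u}}\Big)du+C\lambda\sqrt{|s|}
		\leq C\lambda\Big(\theta\log\frac1\iota+\sqrt\theta\Big).
	\end{equation*}
	Since $\log\frac1\iota\leq C\log\frac2\alpha+\lambda$, hypothesis (3) yields $\int_t^0|\partial_tg|(x,\cdot)\leq C(c+\sqrt c)$.
	For small $c$, this is at most $\delta/4$, so \eqref{eq:bootstrap} holds with $\delta/4$ in place of $\delta/2$.
	As $\mathcal D$ is compact, minimality forces $s=t_1$.

	On $B(x_0,0,\frac12)\times(t_1,0]$ we have $u\geq\frac18$, so $\ell^{-1}\leq C(1+(t-t_1)^{-1/2})$.
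	The theorem now follows from \eqref{eq:interior}, since $|\Ric|\leq|\partial_tg|+C\lambda^2$ and $\lambda\leq(t-t_1)^{-1/2}$.
\end{proof}

\begin{Remark}\label{rem:global}
	Suppose $M$ is compact, and the torsion bound and the final curvature bound hold on all of $M$.
	Then the volume hypothesis can be dropped, and \textup{(3)} can be replaced by $(\lambda^2+\lambda/r)(t_0-t_1)\leq c$.
	Indeed, take $\mathcal D=M\times[t_1,0]$ and $\ell=\frac14\rho_0\min\{1,\sqrt{t-s}\}$ in the proof above.
	Step 1 alone then improves \eqref{eq:bootstrap}.
\end{Remark}

\begin{proof}[Proof of Corollary \ref{cor:HY}]
	Let $y\in B(x_0,t_0,(1-\alpha)r)$.
	Volume comparison along a chain of balls from $x_0$ to $y$ gives $|B(y,t_0,\alpha r)|\geq c(\alpha)(\alpha r)^7$.
	Apply Theorem \ref{thm:main} to this ball, with $\lambda=\sqrt\Lambda/r$ and $t_0-t_1=c'(\alpha)r^2/(1+\Lambda)$ for a small $c'(\alpha)>0$.
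	We get $|\Rm|(y,t)\leq C(\alpha)(1+\Lambda)r^{-2}$ for $t\in[\frac12(t_0+t_1),t_0]$.
\end{proof}

For Theorem \ref{thm:volume} no chart is available at the final time, so we carry the volume backward in a different way.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
	Normalize so that $t_0=0$ and $r=2$.
	Then (H) holds with $\lambda=1$.
	For small $\epsilon$, we have $|B(x_0,0,\rho)|\geq(1-\frac\eta4)\omega_7\rho^7$ for all $\rho\in[a/2,b]$.
	We claim that (V$_t$) holds on $[s_0,0]$ for a universal $s_0\in(-\sigma^2,0)$.
	As before, it suffices to assume (V$_t$) on some $[s,0]\subset[s_0,0]$ and to prove (V$_s$) with $\eta/2$ in place of $\eta$.

	By Lemma \ref{lem:regularity}, $|\Rm|\leq C/(t-s)$ on $B(x_0,t,\sqrt{t-s})$.
	Lemma \ref{lem:distance}(1) then gives a universal $D$ such that $\tilde d:=d_t+D\sqrt{t-s}$ satisfies $\square\tilde d\geq0$ almost everywhere on $\{\sigma\leq d_t\leq1\}$.
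	We require $D\sqrt{|s_0|}\leq\sigma$.
	Fix a smooth nonincreasing $\zeta$ with $\zeta''\geq-C\zeta$, equal to $1$ on $(-\infty,-\sigma]$ and to $0$ on $[0,\infty)$.
	For $\rho\in[a,b]$, put $\phi:=\zeta(\tilde d-\rho)$.
	Since $\zeta'\leq0$ and the singular part of the distribution $\Delta d_t$ is nonpositive,
	\begin{equation*}
		\frac d{dt}\int\phi\,dV_t\leq-\int\zeta''(\tilde d-\rho)\,dV_t+\int\phi\,dV_t\leq C\int\phi\,dV_t.
	\end{equation*}
	At time $s$, $\phi$ vanishes outside $B(x_0,s,\rho)$.
	At time $0$, it equals $1$ on $B(x_0,0,\rho-2\sigma)$.
	Hence, if $|s_0|$ is small,
	\begin{equation*}
		|B(x_0,s,\rho)|\geq e^{-C|s|}\,|B(x_0,0,\rho-2\sigma)|\geq(1-\tfrac\eta2)\omega_7\rho^7.
	\end{equation*}
	This proves the claim.
	Lemma \ref{lem:regularity} now bounds $|\Rm|$ by a universal constant on $B(x_0,0,\sigma/2)\times[s_0/2,0]$, and we decrease $\epsilon$ accordingly.
\end{proof}

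\section{Failure without a torsion bound}\label{sec:example}
We use $T^4$-invariant structures of the semi-flat type studied in \cite{Bar}.
A different reduction of the flow to a scalar equation is given in \cite{PS}.

Let $x=(x^1,x^2,x^3)$, and let $D$ and $\Delta_0$ denote the Euclidean gradient and Laplacian in $x$.
Set
\begin{equation*}
	\varpi_1:=dx^{45}+dx^{67},\qquad\varpi_2:=dx^{46}-dx^{57},\qquad\varpi_3:=-dx^{47}-dx^{56}.
\end{equation*}
For a positive $\Z^3$-periodic function $v(x)$, define
\begin{equation*}
	\varphi_v:=v^3dx^{123}+\sum_{i=1}^3dx^i\wedge\varpi_i.
\end{equation*}
This form is closed, and it is the standard $G_2$-form in the coframe $v\,dx^1,\dots,v\,dx^3$, $v^{-1/2}dx^4,\dots,v^{-1/2}dx^7$.
It descends to $\R^7/k\Z^7$ for every integer $k\geq1$.
We write $g_v$ for its metric.

\begin{Lemma}\label{lem:reduction}
	The torsion of $\varphi_v$ satisfies $|T|^2=3|D(1/v)|^2$.
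	Suppose $v(x,t)$ solves
	\begin{equation}\label{eq:FDE}
		\partial_t(v^3)=3\Delta_0v,
	\end{equation}
	and let $\Phi_t$ be the flow of $-X$, where $X:=v^{-3}Dv$.
	Then $\Phi_t^*\varphi_{v(t)}$ is a Laplacian flow, and $\max|T|$ is nonincreasing along it.
\end{Lemma}
\begin{proof}
	Write $v_i:=\partial_iv$, and let the sums run over cyclic permutations $(i,j,l)$ of $(1,2,3)$.
	We have $*\varphi_v=v^{-2}dx^{4567}+v\sum dx^{jl}\wedge\varpi_i$.
	Hence the torsion form $\tau:=-*d*\varphi_v$ and the contraction $X\lrcorner\varphi_v$ are
	\begin{equation*}
		\tau=\sum v_i\big(2\,dx^{jl}-v^{-3}\varpi_i\big),\qquad
		X\lrcorner\varphi_v=\sum v_i\big(dx^{jl}+v^{-3}\varpi_i\big).
	\end{equation*}
	This gives $|T|^2=\frac12|\tau|^2=3v^{-4}|Dv|^2$, and
	\begin{equation*}
		\Delta_{\varphi_v}\varphi_v+\mathcal L_X\varphi_v=d(\tau+X\lrcorner\varphi_v)=3(\Delta_0v)\,dx^{123}.
	\end{equation*}
	By \eqref{eq:FDE} the right side is $\partial_t\varphi_v$, so $\Phi_t^*\varphi_v$ is a Laplacian flow.

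	The function $p:=1/v$ solves $\partial_tp=p^2\Delta_0p-2p|Dp|^2$.
	Thus $G:=|Dp|^2$ satisfies
	\begin{equation*}
		\partial_tG=p^2\Delta_0G-4p\,Dp\cdot DG-2p^2|D^2p|^2+4pG\Delta_0p-4G^2.
	\end{equation*}
	At a positive spatial maximum of $G$, the vector $Dp\neq0$ lies in the kernel of $D^2p$.
	So $D^2p$ has rank at most two there, and $2|D^2p|^2\geq(\Delta_0p)^2$.
	Hence $\partial_tG\leq-(p\Delta_0p-2G)^2\leq0$ at that point, and $\max G$ is nonincreasing.
\end{proof}

Equation \eqref{eq:FDE} is the fast diffusion equation for $v^3$ with the critical exponent of dimension three.
Its failure to spread concentrated masses is classical \cite{BF,Vaz}, and the function $W$ below is its Barenblatt solution.

\begin{proof}[Proof of Theorem \ref{thm:example}]
	Let $\mu>0$ be small, and put $\theta:=1/(100\mu)$.
	Define
	\begin{equation*}
		W(x,t):=\frac{\mu}{\sqrt{|x|^2+h(t)^2}},\qquad h(t):=\frac\mu5e^{3(t-\theta)/\mu^2}.
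	\end{equation*}
	Then $\Delta_0W=-3\mu h^2(|x|^2+h^2)^{-5/2}$ and $\partial_t(W^3)=-3\mu^3hh'(|x|^2+h^2)^{-5/2}$.
	Since $\mu^2h'=3h$, the function $W$ solves \eqref{eq:FDE}.

	Let $\xi$ be a cutoff function, equal to $1$ on $\{|x|\leq\mu\}$, supported in $\{|x|\leq2\mu\}$, and with $|D\xi|\leq2/\mu$.
	Let $v$ solve \eqref{eq:FDE} on $\R^3/\Z^3$ with $v^3=1+\xi W^3$ at $t=0$.
	By the maximum principle, $v\geq1$ and $\max v$ is nonincreasing.
	So the equation $\partial_t(v^3)=\Div(v^{-2}D(v^3))$ is uniformly parabolic, and $v$ exists smoothly for all $t\geq0$.

	\emph{Mass and torsion.}
	The integral $\bar v^3:=\int v^3\,dx$ is conserved.
	For small $\mu$,
	\begin{equation*}
		0\leq\bar v^3-1\leq4\pi\mu^3\Big(1+\log\frac{2\mu}{h(0)}\Big)=\frac{12\pi}{100}+O(\mu^3)\leq1.
	\end{equation*}
	We have $|DW|\leq W^2/\mu$ everywhere, and $W\leq1$ for $|x|\geq\mu$.
	Therefore $|D(1/v)|\leq C/\mu$ at $t=0$.
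	By Lemma \ref{lem:reduction}, $|T|^2\leq C\mu^{-2}$ at all times.

	\emph{Long survival.}
	On the parabolic boundary of $\{|x|\leq\mu\}\times[0,\theta]$ we have $v\geq W$.
	By comparison, $v(0,\theta)\geq W(0,\theta)=5$.
	On the other hand, by the Poincar\'e inequality and parabolic regularity, $v$ converges uniformly to $\bar v\leq2^{1/3}$ as $t\to\infty$.
	So there is a first time $t_1$ at which $\max v=4$, and $t_1>\theta$.

	\emph{Fast decay.}
	For $t\geq t_1$ we have $1\leq v\leq4$, so the ellipticity constants no longer depend on $\mu$.
	The Poincar\'e inequality gives $\|v^3-\bar v^3\|_{L^2}\leq Ce^{-c(t-t_1)}$.
	The De Giorgi--Nash and Schauder estimates bound every $C^m$-norm of $v$ for $t\geq t_1+1$.
	By interpolation,
	\begin{equation}\label{eq:decay}
		\|v-\bar v\|_{C^2}\leq Ce^{-c(t-t_1)}\qquad\text{for }t\geq t_1+1.
	\end{equation}
	In particular, $v\leq2$ at time $t_1+C_1$ for a universal $C_1$.

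	Let $g(t)=\Phi_t^*g_{v(t)}$, and choose $x_0$ with $v(\Phi_{t_1}(x_0),t_1)=4$.
	The vector field $\partial_4$ is preserved by $\Phi_t$, so $g(t)(\partial_4,\partial_4)=1/v(\Phi_t(x_0),t)$ at $x_0$.
	This quantity at least doubles between $t_1$ and $t_1+C_1$.
	Since $|\partial_tg|\leq C|\Rm|$, it follows that
	\begin{equation}\label{eq:lower}
		|\Rm|(x_0,t)\geq c\qquad\text{for some }t\in[t_1,t_1+C_1].
	\end{equation}

	\emph{Rescaling.}
	Take $t_0:=t_1+C_2\log\frac1\mu$, with $C_2$ a large universal constant.
	By \eqref{eq:decay}, $g_{v(t_0)}$ is within $\mu^{10}$ of the flat metric $g_{\bar v}$ in $C^2$.
	Regard the flow as defined on $\R^7/k\Z^7$ with $k\geq10\sqrt\theta$.
	Since $t_0>\theta$, we can rescale parabolically so that $[t_0-\theta,t_0]$ becomes $[-1,0]$.

	The rescaled torsion satisfies $|T|^2\leq C\theta\mu^{-2}=C'\mu^{-3}$.
	Given a large $\Lambda$, choose $\mu$ so that $C'\mu^{-3}=\Lambda$.
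	Then (1) holds, and (2) follows from the closeness to $g_{\bar v}$.
	Finally, \eqref{eq:lower} becomes $|\Rm|(x_0,t)\geq c\theta\geq c'\Lambda^{1/3}$ at a time
	\begin{equation*}
		t\geq-C_2\theta^{-1}\log\tfrac1\mu\geq-C\Lambda^{-1/3}\log\Lambda.
	\end{equation*}
	This is (3).
\end{proof}

\appendix
\section{Preliminaries}\label{sec:prelim}
The following identities are in \cite[\S\S2--3]{LW}.
For a closed $G_2$-structure, the torsion form $\tau=-*d*\varphi=-2T$ satisfies $\Delta_\varphi\varphi=d\tau$, and
\begin{equation*}
	R=-|T|^2,\qquad\nabla_i\varphi_{jkl}=T_i{}^m(*\varphi)_{mjkl},\qquad
	R_{ij}=\nabla_kT_{li}\,\varphi_j{}^{kl}-T_i{}^kT_{kj}.
\end{equation*}
These give \eqref{eq:div}, with $A^k{}_{ij}=T_{li}\varphi_j{}^{kl}$.
Also $\nabla T$ is a linear combination of contractions of $\Rm$ and $T\otimes T$ with $\varphi$, so $|\nabla T|+|T|^2\leq C|\Rm|$.
Along the Laplacian flow,
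\begin{equation}\label{eq:evolution}
	\begin{gathered}
		\partial_tg=-2\Ric+E,\qquad|E|\leq C|T|^2,\qquad\partial_t\,dV=\tfrac23|T|^2\,dV,\\
		\square T=\Rm*T+\nabla T*T+T*T*T.
	\end{gathered}
\end{equation}

\begin{Theorem}[Local Shi-type estimates {\cite[Theorem 4.4]{LW}, \cite[Theorem 2.1]{Chen}}]\label{thm:shi}
	Suppose a Laplacian flow satisfies $|\Rm|\leq4$ on $B(y,0,1)\times[-1,0]$, where $B(y,0,1)\Subset M$.
	Then $|\nabla^m\Rm|+|\nabla^{m+1}T|\leq C_m$ on $B(y,0,\frac12)\times[-\frac12,0]$ for every $m\geq0$.
\end{Theorem}

\begin{Lemma}[Distance distortion]\label{lem:distance}
	Suppose $B(x_0,t,2)\Subset M$ and $|T|(\cdot,t)\leq1$ on this ball.
	Let $\ell\in(0,\frac12]$ and $\Gamma\geq1$.
	\begin{enumerate}
		\item If $|\Rm|\leq\Gamma\ell^{-2}$ on $B(x_0,t,\ell)$, then $\square d_t\geq-C\Gamma/\ell$ at all points of $\{\ell\leq d_t\leq1\}$ outside the cut locus.
		\item If $d_t(z)\leq1$ and $|\Rm|\leq\Gamma\ell^{-2}$ on $B(x_0,t,\ell)\cup B(z,t,\ell)$, then $\frac d{dt}d_t(z)\geq-C\Gamma/\ell$ whenever this derivative exists.
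	\end{enumerate}
\end{Lemma}
For Ricci flow this is \cite[Lemma 8.3]{Per}.
The proof there estimates $\int_\gamma\Ric(\gamma',\gamma')$ by the second variation of a minimizing geodesic $\gamma$ at a fixed time.
Here the derivative of the length has the additional term $\frac12\int_\gamma E(\gamma',\gamma')$, which is bounded by $C$.

\begin{Theorem}[Gap lemma {\cite[Lemma 3.1]{And}}]\label{thm:anderson}
	There is $\eta_0>0$ such that every complete Ricci-flat $7$-manifold with asymptotic volume ratio at least $1-\eta_0$ is isometric to $\R^7$.
\end{Theorem}

\begin{Theorem}[Injectivity radius \cite{CGT}]\label{thm:cgt}
	If $B(y,1)\Subset M$ and $|\Rm|\leq1$ on $B(y,1)$, then the injectivity radius at $y$ is at least $c\,|B(y,1)|$.
\end{Theorem}

\end{document}
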